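\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tar}{y^{tar}}

\begin{document}

\begin{center}
{\Large A short proof of the maximum principle for\\[2pt]
minimal time sliding mode control}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent Abstract. We give a short proof of Marinoschi's maximum
principle for steering a nonlinear evolution equation, or only some of its
components, to a target in minimal time. The speed of time is used as a second
control, so that both optimality conditions come from one variational
inequality. The penalized problems serve only to produce a bounded sequence of
terminal multipliers, and no adjoint system is attached to them. Three of the
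original hypotheses turn out to be unnecessary. A reaction-diffusion system for
which one of them fails is given as an example.}

\section{Problem presentation}

The aim of this note is to simplify the proof of the main result of
\cite{M}, Theorem 5.5, which describes the minimal time controls of a nonlinear
parabolic equation in a Hilbert space.

Time optimal control in infinite dimensions goes back to Fattorini \cite{F};
see the monographs \cite{B93,WWXZ}. For a point target the main difficulty is to
obtain a nontrivial multiplier. Barbu obtained one for nonlinear equations by
penalizing the target \cite{B93,B97}. For linear parabolic equations and convex
targets, Bonifacius and Pieper \cite{BP} derived normal optimality conditions
from a Hamiltonian condition on the target. Marinoschi \cite{M} treated
nonlinear systems in which only part of the state is controlled and prescribed,
as happens in sliding mode control \cite{BCGMR}. We know of no other proof of
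her theorem.

The state $y=(y_1,y_2)$ solves
\begin{equation}\label{state}
y'(t)+Ay(t)=Bu(t),\qquad y(0)=y_0,
\end{equation}
and the control $u=(u_1,u_2)$ takes its values in the ball
$K=\{k\in U;\ \|k\|_U\le\rho\}$ of a Banach space $U$. The problem is
\begin{equation}
\mbox{Minimize }\{T>0;\ u\in L^\infty(0,T;U),\ u(t)\in K\mbox{ a.e.},\
Py(T)=P\tar\}. \tag{$\mathcal P$}
\end{equation}
Two situations are considered together:
\begin{itemize}
\item[(i)] $P=I$ and $Bu=(B_1u_1,B_2u_2)$, the case of a point target;
\item[(ii)] $P(y_1,y_2)=(y_1,0)$ and $Bu=(B_1u_1,0)$, the sliding mode case.
\end{itemize}

The proof in \cite{M} derives a complete optimality system for a penalized
problem. This requires extra regularity of its adjoint state and a
differentiation of its Hamiltonian in time. The adjoint states are then shown to
be compact, by estimates in fractional power spaces.

We keep from \cite{M} the quadratic penalty on the target and the way in which
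hypotheses $(d_3)$--$(d_5)$ bound the terminal multiplier. The steps just listed
are removed by two changes.

First, we make the speed of time a control. This is the $v$-change of
Dubovitskii and Milyutin \cite{DM,Dm}, which was used for parabolic equations in
\cite{RZ,CKP,BP}. The Hamiltonian identity becomes the optimality condition for
the new control, and nothing has to be differentiated in time. We can therefore
add to the cost the squared $L^2$ distance to the given optimal control, as in
Barbu's adapted penalty \cite{B84}, and the approximating controls converge
strongly.

Second, we pass to the limit in difference quotients of the states instead of
adjoint states, in the spirit of \cite{FF}. This takes only the standard linear
energy estimate, and the adjoint equation is needed only along the optimal
trajectory.

Section 2 lists the hypotheses, which are a subset of those in \cite{M}. Section
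3 treats the state equation and Section 4 the penalized problem. The maximum
principle is Theorem \ref{main}, and Section 6 contains an example. The
classical facts on linear evolution equations and compactness that we use are
stated in the Appendix. No result of \cite{M} is used.

\section{Functional framework and hypotheses}

\paragraph{Functional framework.}
Let $V=V_1\times V_2$ and $H=H_1\times H_2$ be real Hilbert spaces, with dense
and compact embeddings $V_i\subset H_i\subset V_i^*$. Let $U=U_1\times U_2$ be
reflexive. We write $|\cdot|$ and $(\cdot,\cdot)$ for the norm and scalar
product of $H$, and $\langle\cdot,\cdot\rangle$ for duality pairings. In both
cases (i) and (ii), $P$ is an orthogonal projection in $H$ and a contraction in
$V$, $V^*$ and $U$, and $BP=B$. The normal cone to $K$ at $k_0\in K$ is
\[
N_K(k_0)=\{\zeta\in U^*;\ \langle\zeta,k_0-k\rangle\ge0\mbox{ for all }k\in K\}.
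\]

Let $\Gamma:V\to V^*$ be the Riesz isomorphism and let $D=\Gamma^{-1}(H)$, with
$\|z\|_D=|\Gamma z|$. The space $H$ has an orthonormal basis of eigenvectors of
$\Gamma$. The pairing $(g,\Gamma z)$ of $g\in H$ with $z\in D$ extends the
scalar product of $V$. Hence $D\subset V\subset H$ is a Gelfand triple with
pivot space $V$ and compact embeddings. Most of the proof takes place in this
triple.

\paragraph{Hypotheses.}
We keep the labels of \cite{M} (statement numbers refer to its arXiv version).
The data satisfy
\begin{equation}\label{data}
y_0\in V,\qquad P\tar\in P(D),\qquad Py_0\ne P\tar .
\end{equation}
We denote the minimal time by $T^*$. Below $\alpha_1,\alpha_3,C_1,C^*>0$, and
the other constants are nonnegative.

\begin{itemize}
\item[$(a_1)$] $A:V\to V^*$, $A0=0$, $\{y\in V;\ Ay\in H\}=D$, and for
$y,\bar y\in V$
\[
\langle Ay-A\bar y,y-\bar y\rangle\ge\alpha_1\|y-\bar y\|_V^2-\alpha_2|y-\bar y|^2.
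\]
\item[$(a_2)$] $(Ay,\Gamma y)\ge\alpha_3\|y\|_D^2-\alpha_4\|y\|_V^2$ for $y\in D$.
\item[$(a_3)$] $A$ is G\^ateaux differentiable from $V$ to $V^*$ and from $D$ to $H$.
\item[$(a_4)$] $\|A'(y)z\|_{V^*}\le C(1+\|y\|_V^\kappa)\|z\|_V$ for $y,z\in V$, and

$|A'(y)z|\le C(1+\|y\|_V^\kappa)\|z\|_D$ for $y,z\in D$.
\item[$(a_5)$] If $y_n\to y$ in $V$ and $z\in V$, then $A'(y_n)z\to A'(y)z$ in
$V^*$. If moreover $y_n,y,z\in D$, this convergence holds in $H$.
\item[$(b_1)$] $B\in L(U,H)$.
\item[$(d_2')$] $(\eta,A'(y)\Gamma^{-1}\eta)\ge C_1|\eta|^2
-C_2(1+\|y\|_V^l)\|\eta\|_{V^*}^2$ for $y,\eta\in D$.
\item[$(d_3)$] $\|P\eta\|_{V^*}\le C^*\|B^*\eta\|_{U^*}$ for $\eta\in H$.
\item[$(d_4)$] There are $C_3$, $\rho_1<\rho$ and $\delta>0$ with the following
property. For each solution $y$ of \eqref{state} with $u(t)\in K$ a.e., and for
a.e.\ $t\in(0,T^*+\delta)$, there is $\hat y\in D$ such that $P\hat y=P\tar$,
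$C^*\|A\hat y\|_V\le\rho_1$, and
\[
\langle Ay(t)-A\hat y,P(y(t)-\hat y)\rangle\ge-C_3|P(y(t)-\hat y)|^2 .
\]
\end{itemize}

Hypothesis $(d_2')$ is the second of the two inequalities in $(d_2)$ of
\cite{M}. For $P=I$ we have $\hat y=\tar$, and $(d_4)$ is called $(d_5)$ there.
In \cite{M} it is required on $(0,T_*+\delta)$, where $T_*\ge T^*$ is a time at
which the target can be reached. The point $\hat y$ may depend on $u$ and $t$.
The constants $C_3$ and $\rho_1$ do not, just as in \cite{M}, where the same
constants are used for all the approximating states.

We do not assume $(a_6)$, $(d_1)$ or the first inequality in $(d_2)$ of
\cite{M}, nor the uniform convexity of $U^*$. Her controllability hypothesis
$(c_1)$ serves only to ensure that an optimal pair exists.

\paragraph{Two consequences.}
Let $y$, $t$, $\hat y$ be as in $(d_4)$ and put $e=P(y-\tar)$. By $(d_3)$,
$|(A\hat y,e(t))|\le\|A\hat y\|_V\|e(t)\|_{V^*}\le\rho_1\|B^*e(t)\|_{U^*}$.
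Hence
\begin{equation}\label{drift}
-(Ay(t),e(t))\le\rho_1\|B^*e(t)\|_{U^*}+C_3|e(t)|^2 .
\end{equation}

Next, define $A[x,\tilde x]z=\int_0^1A'(x+s(\tilde x-x))z\,ds$. By $(a_3)$ and
$(a_5)$,
\[
A\tilde x-Ax=A[x,\tilde x](\tilde x-x).
\]
For $x,\tilde x$ in a fixed ball of $V$ there is $\Lambda$ such that, for $z\in V$,
\begin{equation}\label{low}
\|A[x,\tilde x]z\|_{V^*}\le\Lambda\|z\|_V,\qquad
\langle A[x,\tilde x]z,z\rangle\ge\alpha_1\|z\|_V^2-\alpha_2|z|^2,
\end{equation}
and, if moreover $x,\tilde x,z\in D$,
\begin{equation}\label{high}
|A[x,\tilde x]z|\le\Lambda\|z\|_D,\qquad
(A[x,\tilde x]z,\Gamma z)\ge C_1\|z\|_D^2-\Lambda\|z\|_V^2 .
\end{equation}
The upper bounds come from $(a_4)$. The lower bound in \eqref{low} follows by
differentiating $(a_1)$. The one in \eqref{high} is $(d_2')$ with
$\eta=\Gamma z$, extended to all $z\in D$ by density.

\section{Existence results}

For $S>0$ let $W=L^2(0,S;D)\cap W^{1,2}(0,S;H)$, which embeds in $C([0,S];V)$.
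Let $\Q$ be the set of pairs $c=(w,v)\in L^2(0,S;\mathbb R\times U)$ such that
\[
\tfrac12\le w(t)\le2,\qquad\|v(t)\|_U\le\rho\,w(t)\qquad\mbox{a.e.}
\]
We use the norm $\|c\|^2=\int_0^S(w^2+\|v\|_U^2)\,dt$. The set $\Q$ is convex,
closed and bounded in a reflexive space, so it is weakly sequentially compact.
Consider
\begin{equation}\label{ext}
y'+wAy=Bv\quad\mbox{a.e.\ in }(0,S),\qquad y(0)=y_0 .
\end{equation}
For $w=1$ this is \eqref{state}.

\begin{proposition}\label{wp}
For each $c\in\Q$, problem \eqref{ext} has a unique solution $y^c\in W$. These
solutions form a bounded subset of $W$. If $c_n\rightharpoonup c$ in $\Q$, then
$y^{c_n}\to y^c$ in $C([0,S];H)$.
\end{proposition}

\begin{proof}
Uniqueness, on any interval $[0,T]$, follows from $(a_1)$ and Gronwall's lemma.

Suppose that $y_n\rightharpoonup y$ in $W$ and $(w_n,v_n)\rightharpoonup(w,v)$
in $\Q$. By Theorem \ref{lions}(c), $y_n\to y$ in $L^2(0,S;V)\cap C([0,S];H)$.
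By \eqref{low}, $Ay_n\to Ay$ in $L^2(0,S;V^*)$. Since the $w_n$ are uniformly
bounded,
\begin{equation}\label{closed}
y_n'+w_nAy_n-Bv_n\rightharpoonup y'+wAy-Bv\quad\mbox{in }L^2(0,S;V^*).
\end{equation}

Let $\Pi_m$ be the orthogonal projection on the span of the first $m$
eigenvectors of $\Gamma$. In this span, solve the locally Lipschitz differential
equation $y_m'+w\Pi_mAy_m=\Pi_mBv$, $y_m(0)=\Pi_my_0$. Multiplying by
$\Gamma y_m$ and using $(a_2)$ gives
\[
\frac12\frac d{dt}\|y_m\|_V^2+\frac{\alpha_3}2\|y_m\|_D^2
\le2\alpha_4\|y_m\|_V^2+2\rho\|B\|\,\|y_m\|_D .
\]
So $y_m$ exists on $[0,S]$ and is bounded in $C([0,S];V)\cap L^2(0,S;D)$,
uniformly in $m$ and $c$. By $(a_4)$,
$|Ay_m|=|A[0,y_m]y_m|\le\Lambda\|y_m\|_D$, so $y_m$ is uniformly bounded in $W$.
By \eqref{closed}, any weak limit point solves \eqref{ext}, and it obeys the
same bound. The last assertion follows from this bound, \eqref{closed} and
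uniqueness.
\end{proof}

Applied to a minimizing sequence, with $w=1$, the proposition shows that
$(\mathcal P)$ has a solution as soon as the target can be reached. From now on
we fix an arbitrary optimal pair $(T^*,u^*)$, extend $u^*$ by zero, and set
\[
S=3T^*,\qquad c^*=(1,u^*),\qquad y^*=y^{c^*}.
\]

The control $w$ only changes the clock. Indeed, $\tau(t)=\int_0^tw\,ds$ is
bi-Lipschitz, and $y^c\circ\tau^{-1}$ solves \eqref{state} with the $K$-valued
control $(v/w)\circ\tau^{-1}$. Therefore, for every $c\in\Q$,
\begin{gather}
Py^c(T)=P\tar\quad\mbox{implies}\quad\int_0^Tw\,dt\ge T^*,\label{clock1}\\
y^c\mbox{ satisfies \eqref{drift} for a.e.\ $t$ such that }
\int_0^tw\,ds<T^*+\delta.\label{clock2}
\end{gather}

\section{The approximating problem}

For $n\ge1$ we minimize over $(T,c)\in[0,S]\times\Q$ the functional
\[
J_n(T,c)=\int_0^Tw\,dt+\frac n2|P(y^c(T)-\tar)|^2+\|c-c^*\|^2 .
\]

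\begin{lemma}\label{conv}
$J_n$ has a minimizer $(T_n,c_n)$. As $n\to\infty$, $T_n\to T^*$ and
$\|c_n-c^*\|\to0$.
\end{lemma}

\begin{proof}
By Proposition \ref{wp}, the first two terms of $J_n$ are weakly sequentially
continuous. The third is weakly lower semicontinuous, so a minimizer exists.
Write $c_n=(w_n,v_n)$ and $y_n=y^{c_n}$. Comparison with $(T^*,c^*)$ gives
\begin{equation}\label{comp}
\int_0^{T_n}w_n\,dt+\frac n2|P(y_n(T_n)-\tar)|^2+\|c_n-c^*\|^2\le T^* .
\end{equation}
Take any subsequence along which $T_n\to T$ and $c_n\rightharpoonup c=(w,v)$.
Then $Py^c(T)=P\tar$ by \eqref{comp} and Proposition \ref{wp}. By
\eqref{clock1},
\[
\lim\int_0^{T_n}w_n\,dt=\int_0^Tw\,dt\ge T^*.
\]
Now \eqref{comp} forces $\|c_n-c^*\|\to0$ and $\int_0^Tw\,dt=T^*$. Hence $w=1$
and $T=T^*$.
\end{proof}

\begin{lemma}\label{bound}
The multipliers $q_n=nP(y_n(T_n)-\tar)$ are bounded in $V^*$.
\end{lemma}

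\begin{proof}
We let the system run a little longer with a constant control $k\in K$. By
\eqref{comp}, $T_n\le2T^*<S$. Let $y$ be the state of the control equal to $c_n$
before $T_n$ and to $(1,k)$ afterwards, and put $e=P(y-\tar)$. For small $h>0$,
let $c^h$ equal $(1,k)$ on $(T_n,T_n+h)$ and $c_n$ elsewhere. Its state
coincides with $y$ on $[0,T_n+h]$, and
$\|c^h-c^*\|^2\le\|c_n-c^*\|^2+4\rho^2h$. Thus
\begin{align*}
0&\le J_n(T_n+h,c^h)-J_n(T_n,c_n)
\le(1+4\rho^2)h+n\int_{T_n}^{T_n+h}(Bk-Ay,e)\,dt\\
&\le(1+4\rho^2)h+n\int_{T_n}^{T_n+h}
\big(\langle B^*e,k\rangle+\rho_1\|B^*e\|_{U^*}+C_3|e|^2\big)\,dt .
\end{align*}
The last step uses \eqref{clock2}, which applies because
$\int_0^{T_n}w_n\,dt\le T^*$. The function $e$ is continuous in $H$, with
$ne(T_n)=q_n$, and $n|e(T_n)|^2\le2T^*$ by \eqref{comp}. Divide by $h$, let
$h\to0$, and take the infimum over $k\in K$. This gives
\[
(\rho-\rho_1)\|B^*q_n\|_{U^*}\le1+4\rho^2+2C_3T^* .
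\]
Since $q_n=Pq_n$, the conclusion follows from $(d_3)$.
\end{proof}

\section{The maximum principle}

\subsection{First order variations and the dual system}

Put $L(t)=A'(y^*(t))=A[y^*(t),y^*(t)]$. Let $y,\tilde y$ be the states of two
controls $(w,v),(\tilde w,\tilde v)\in\Q$. All states lie in one ball of
$C([0,S];V)$. Hence the operators $M=\tilde wA[y,\tilde y]$, which are
measurable in $t$ by $(a_5)$, satisfy \eqref{high} with constants independent of
the controls. By Theorem \ref{lions}(b) in the triple $D\subset V\subset H$,
\begin{equation}\label{lin}
\|\xi\|_W\le C\|\xi'+M\xi\|_{L^2(0,S;H)}\qquad\mbox{for }\xi\in W,\ \xi(0)=0,
\end{equation}
with one constant $C$ for all such $M$. Subtracting the two state equations
gives
\begin{equation}\label{diff}
(\tilde y-y)'+\tilde wA[y,\tilde y](\tilde y-y)=B(\tilde v-v)-(\tilde w-w)Ay .
\end{equation}

\begin{lemma}\label{var}
Let $\bar c=(\bar w,\bar v)\in\Q$, and let $z\in W$ be the solution of
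\begin{equation}\label{z}
z'+Lz=g:=B(\bar v-u^*)-(\bar w-1)Ay^*,\qquad z(0)=0 .
\end{equation}
Put $h_n=n^{-2}$, $\tilde c_n=(\tilde w_n,\tilde v_n)=c_n+h_n(\bar c-c_n)\in\Q$
and $\tilde y_n=y^{\tilde c_n}$. Then $z_n:=(\tilde y_n-y_n)/h_n\to z$ in $W$,
and hence in $C([0,S];V)$.
\end{lemma}

\begin{proof}
Problem \eqref{z} is uniquely solvable by Theorem \ref{lions}(b). Both $c_n$ and
$\tilde c_n$ converge strongly to $c^*$. In particular, $w_n$ and $\tilde w_n$
tend to $1$ boundedly and in measure.

Apply \eqref{diff} with $(w,v)=c^*$ and $(\tilde w,\tilde v)=c_n$. The
right-hand side tends to $0$ in $L^2(0,S;H)$ by dominated convergence. So
$y_n\to y^*$ in $W$ by \eqref{lin}, and then $Ay_n\to Ay^*$ in $L^2(0,S;H)$ by
\eqref{high}. In the same way $\tilde y_n\to y^*$ in $W$.

Now apply \eqref{diff} to $c_n$ and $\tilde c_n$. With
$M_n=\tilde w_nA[y_n,\tilde y_n]$ we get
\[
z_n'+M_nz_n=g_n:=B(\bar v-v_n)-(\bar w-w_n)Ay_n,
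\]
and $g_n\to g$ in $L^2(0,S;H)$. By \eqref{lin},
\[
\|z_n-z\|_W\le C\|g_n-g+(L-M_n)z\|_{L^2(0,S;H)} .
\]
For a.e.\ $t$, the points $z(t)$, $y^*(t)$, $y_n(t)$, $\tilde y_n(t)$ all lie in
$D$, and the last two tend to $y^*(t)$ in $V$. By $(a_5)$,
$A[y_n(t),\tilde y_n(t)]z(t)\to L(t)z(t)$ in $H$, with the bound
$\Lambda\|z(t)\|_D$. Dominated convergence gives $(L-M_n)z\to0$ in
$L^2(0,S;H)$.
\end{proof}

\begin{lemma}\label{dual}
For each $q\in V^*$ there is $p\in C([0,T^*];V^*)\cap L^2(0,T^*;H)$, belonging
to $L^2(0,t_0;V)\cap W^{1,2}(0,t_0;V^*)$ for every $t_0<T^*$, such that
\begin{equation}\label{adj}
-p'(t)+(A'(y^*(t)))^*p(t)=0\quad\mbox{a.e.\ in }(0,T^*),\qquad p(T^*)=q,
\end{equation}
and
\begin{equation}\label{green}
\langle q,z(T^*)\rangle=\int_0^{T^*}(z'+Lz,p)\,dt
\qquad\mbox{for }z\in W,\ z(0)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{high}, the backward form of Theorem \ref{lions}(b) applies in the
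triple $D\subset V\subset H$. It gives a unique
$r\in L^2(0,T^*;D)\cap W^{1,2}(0,T^*;H)$ with $r(T^*)=\Gamma^{-1}q$ and, a.e.,
\begin{equation}\label{r}
(r',\Gamma\phi)=(L\phi,\Gamma r)\qquad\mbox{for all }\phi\in D .
\end{equation}
Put $p=\Gamma r\in C([0,T^*];V^*)\cap L^2(0,T^*;H)$. Then \eqref{green} follows
from
\[
\frac d{dt}\langle p,z\rangle=\frac d{dt}(r,z)_V
=(r',\Gamma z)+(z',\Gamma r)=(z'+Lz,p).
\]
For a.e.\ $t_0$ we have $p(t_0)\in H$. By \eqref{low} and Theorem
\ref{lions}(b) in the triple $V\subset H\subset V^*$, there is
$\tilde p\in L^2(0,t_0;V)\cap W^{1,2}(0,t_0;V^*)$ with
$-\tilde p'+L^*\tilde p=0$ and $\tilde p(t_0)=p(t_0)$. Then
$\Gamma^{-1}\tilde p$ satisfies \eqref{r} on $(0,t_0)$, so $\tilde p=p$ there by
uniqueness.
\end{proof}

\subsection{Optimality conditions for $(\mathcal P)$}

\begin{theorem}[\cite{M}, Theorem 5.5]\label{main}
Assume \eqref{data}, $(a_1)$--$(a_5)$, $(b_1)$, $(d_2')$, $(d_3)$ and $(d_4)$.
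Let $(T^*,u^*)$ be any optimal pair of $(\mathcal P)$, with state $y^*$. Then
there are $q=Pq\in V^*$ and a solution $p$ of \eqref{adj}, with the regularity
stated in Lemma \ref{dual}, such that for a.e.\ $t\in(0,T^*)$
\begin{gather}
Pu^*(t)\in(N_K)^{-1}(-B^*p(t)),\label{max}\\
\rho\|B^*p(t)\|_{U^*}+(Ay^*(t),p(t))=1.\label{ham}
\end{gather}
\end{theorem}

\begin{proof}
By Lemma \ref{bound}, we may fix a subsequence along which
$q_n\rightharpoonup q$ in $V^*$, and then $q=Pq$. Let $p$ be given by Lemma
\ref{dual}. Take $\bar c\in\Q$ and use the notation of Lemma \ref{var}. Dividing
$J_n(T_n,\tilde c_n)-J_n(T_n,c_n)\ge0$ by $h_n=n^{-2}$ gives
\begin{align*}
0\le{}&\int_0^{T_n}(\bar w-w_n)\,dt+\langle q_n,z_n(T_n)\rangle\\
&+\frac1{2n}|Pz_n(T_n)|^2+2\|c_n-c^*\|\,\|\bar c-c_n\|+h_n\|\bar c-c_n\|^2 .
\end{align*}
By Lemmas \ref{conv} and \ref{var}, $z_n(T_n)\to z(T^*)$ strongly in $V$, and
the second line tends to $0$. Therefore
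$\int_0^{T^*}(\bar w-1)\,dt+\langle q,z(T^*)\rangle\ge0$. By \eqref{z} and
\eqref{green}, this says that for all $(\bar w,\bar v)\in\Q$
\begin{equation}\label{vi}
\int_0^{T^*}\Big[(\bar w-1)\big(1-(Ay^*,p)\big)
+\langle B^*p,\bar v-u^*\rangle\Big]dt\ge0 .
\end{equation}

The function $p$ is continuous from $[0,T^*)$ to $H$. Let $t\in(0,T^*)$ be a
Lebesgue point of $(Ay^*,p)$ and of $\langle B^*p,u^*\rangle$, with
$u^*(t)\in K$. For $\omega\in[\frac12,2]$ and $k\in K$, take
$\bar c=(\omega,\omega k)$ on $(t,t+h)$ and $\bar c=c^*$ elsewhere. Dividing
\eqref{vi} by $h$ and letting $h\to0$, we find
\[
(\omega-1)\big(1-(Ay^*(t),p(t))\big)+\langle B^*p(t),\omega k-u^*(t)\rangle\ge0 .
\]
The choice $\omega=1$ shows that $u^*(t)$ minimizes
$\langle B^*p(t),\cdot\rangle$ on $K$. Since $BP=B$ and $PK\subset K$, so does
$Pu^*(t)$. This is \eqref{max}, and it gives
$\langle B^*p(t),u^*(t)\rangle=-\rho\|B^*p(t)\|_{U^*}$. The choice $k=u^*(t)$
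then gives
\[
(\omega-1)\big(1-(Ay^*(t),p(t))-\rho\|B^*p(t)\|_{U^*}\big)\ge0 .
\]
As $\omega-1$ can have either sign, \eqref{ham} follows.
\end{proof}

The same argument covers the case $U=H$, which is stated separately in \cite{M}
as Corollary 5.6.

\begin{corollary}
In Theorem \ref{main}, omit $(d_2')$, replace $\|P\eta\|_{V^*}$ by $|P\eta|$ in
$(d_3)$, and replace $\|A\hat y\|_V$ by $|A\hat y|$ in $(d_4)$. Then the
conclusion holds with $p(T^*)\in H$.
\end{corollary}

\begin{proof}
Inequality \eqref{drift} still holds, and Sections 3 and 4 do not use $(d_2')$.
Lemma \ref{bound} now bounds $q_n$ in $H$. Repeat the proof of Lemma \ref{var}
in the triple $V\subset H\subset V^*$, with \eqref{low} in place of
\eqref{high}. The convergence of $y_n(t)$ and $\tilde y_n(t)$ to $y^*(t)$ in $V$
now holds a.e.\ along a subsequence of any given subsequence, which suffices for
the dominated convergence step. We obtain $z_n\to z$ in $C([0,S];H)$. For
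$q\in H$, Theorem \ref{lions} in the same triple gives \eqref{adj} and
\eqref{green} directly. The proof of Theorem \ref{main} then applies with $H$ in
place of $V$ and $V^*$.
\end{proof}

\section{An example}

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, and consider
\[
\partial_ty_1-\Delta y_1+f_1(y_1,y_2)=u_1,\qquad
\partial_ty_2-\Delta y_2+f_2(y_1,y_2)=0,
\]
with homogeneous Neumann conditions. Let
$f=(f_1,f_2)\in C^1(\mathbb R^2;\mathbb R^2)$ have Lipschitz constant $\ell$,
with $f(0)=0$ and $f_1(0,\cdot)=0$. The target is the manifold $y_1=0$, on which
the state can then stay with zero control. The constraint is
$\|u_1(t)\|_{L^6}\le\rho$, for any $\rho>0$.

Take $H=L^2(\Omega)^2$, $V=H^1(\Omega)^2$, $U=L^6(\Omega)^2$,
$\Gamma=I-\Delta$ and $Bu=(u_1,0)$. The operator $A-\Gamma$ is Lipschitz and
G\^ateaux differentiable on $H$, and its derivative is strongly continuous by
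dominated convergence. This gives $(a_1)$--$(a_5)$ and $(d_2')$. Hypothesis
$(d_3)$ is dual to the embedding $H^1\subset L^6$. Hypothesis $(d_4)$ holds with
$\hat y=0$, $\rho_1=0$ and $C_3=\ell$. So Theorem \ref{main} applies to every
optimal pair, and at a.e.\ time with $p_1(t)\ne0$,
\[
u_1^*(t)=-\rho\,\|p_1(t)\|_{L^{6/5}}^{-1/5}\,|p_1(t)|^{1/5}\,\mathrm{sign}\,p_1(t).
\]
Hypothesis $(d_1)$ of \cite{M} asks that
$|P\Gamma^{-\alpha/2}\eta|\le C\|B^*\eta\|_{U^*}$ for some $\alpha\in(0,1)$. It
fails here, because by duality it would imply
$H^\alpha(\Omega)\subset L^6(\Omega)$.

\section{Appendix}

Parts (a) and (b) below are due to J.-L. Lions, see \cite[Chapter XVIII]{DL}.
Part (c) is the Aubin--Lions lemma together with the Arzel\`a--Ascoli theorem,
see \cite[Corollary 4]{S}.

\begin{theorem}\label{lions}
Let $X\subset Y\subset X^*$ be a Gelfand triple of separable Hilbert spaces, and
let $\mathcal W=L^2(0,S;X)\cap W^{1,2}(0,S;X^*)$.
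\begin{itemize}
\item[(a)] $\mathcal W$ embeds continuously in $C([0,S];Y)$. For
$r,z\in\mathcal W$, the function $(r,z)_Y$ is absolutely continuous, with
derivative $\langle r',z\rangle+\langle z',r\rangle$.
\item[(b)] Let $M(t)\in L(X,X^*)$ be such that
$t\mapsto\langle M(t)\phi,\psi\rangle$ is measurable for all $\phi,\psi\in X$.
Suppose that, for some $\lambda,\Lambda>0$ and a.e.\ $t$,
\[
\|M(t)\|\le\Lambda,\qquad
\langle M(t)\phi,\phi\rangle\ge\lambda\|\phi\|_X^2-\Lambda\|\phi\|_Y^2
\quad\mbox{for all }\phi\in X.
\]
Then for $z_0\in Y$ and $g\in L^2(0,S;X^*)$, the problem $z'+Mz=g$, $z(0)=z_0$
has a unique solution in $\mathcal W$, and
\[
\|z\|_{\mathcal W}\le C(\lambda,\Lambda,S)\big(\|z_0\|_Y+\|g\|_{L^2(0,S;X^*)}\big).
\]
The same holds for the backward problem $-z'+M^*z=g$, $z(S)=z_0$.
\item[(c)] If $X\subset Y$ is compact, then $\mathcal W$ embeds compactly in
$L^2(0,S;Y)$ and in $C([0,S];X^*)$.
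\end{itemize}
\end{theorem}

\end{document}
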